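\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\FTS}{\mathfrak{F}}
\newcommand{\N}{\mathcal{N}}

\title{Integral Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all quantized black hole charges of $D=4$, $\N=8$ supergravity under the discrete U-duality group $E_{7(7)}(\Z)$. Earlier classifications covered only the 1/2-BPS, 1/4-BPS and ``projective'' charges. Every charge vector, large or small, has a unique canonical form. It is fixed by the quartic norm, three greatest common divisors and a new invariant, which is a residue class. We then consider the exceptional magic $\N=2$ theory and its group $E_{7(-25)}(\Z)$. The same invariants are complete within six of its eight classes of real orbits. The exceptions are the light-like and the large BPS charges, and the number of inequivalent BPS charges of entropy $S$ grows as $S^{26}$. Finally, we give a closed formula for the volumes of the arithmetic moduli spaces of the large charges of both theories.
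\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Two extremal black holes (BHs) can be U-dual only if their charges lie in one orbit of the U-duality group. For real charges and symmetric scalar manifolds these orbits are known. Building on \cite{FG,BFGM,Shukuzawa}, Borsten, Duff, Ferrara, Marrani and Rubens \cite{Small} listed the representatives, stabilizers and moduli spaces of the large and small orbits in $D=4$. In the quantum theory the charges lie in a lattice and only an arithmetic subgroup survives \cite{HT}. The lattice points of one real orbit may then fall into many integral orbits, which the real classification does not distinguish.

For the $STU$, $ST^2$ and $T^3$ models the large integral orbits are described by Bhargava's composition laws \cite{Bhargava,BDM}. The $\N=4$ heterotic theory was treated by Banerjee and Sen \cite{BS}. For $\N=8$ the closest result is due to Krutelevich \cite{K2}, who classified the charges of rank 1 and 2, and the so-called projective charges. Several arithmetic invariants, all of them greatest common divisors (gcds), have been studied \cite{K2,Sen,BDDR,BFK}, and two of them enter Sen's formula for the 1/8-BPS index \cite{Sen}. The general 1/8-BPS and non-BPS orbits were left open in \cite{K2,Obs} and are still listed as unknown in \cite{BDM}. We know of no later solution.

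For the exceptional magic theory, integral charges have been studied in $D=5$ \cite{GK}, using the work of Elkies and Gross \cite{EG}. The corresponding mass formula appears in \cite{KKY}. We know of no classification in $D=4$.

In the present work we refine the classification of \cite{Small} from real to integral orbits for these two theories, whose U-duality groups are real forms of $E_7$.

\subsection{Summary}

The charges belong to an integral Freudenthal triple system (FTS) $\FTS=\Z\oplus\Z\oplus\J\oplus\J$, where $\J$ is a lattice of $3\times3$ Hermitian octonionic matrices. We write $\Gamma$ for its automorphism group. The two models are as follows.
\begin{itemize}
\item $\N=8$: the matrix entries are integral split-octonions, and $\Gamma=E_{7(7)}(\Z)$.
\item Exceptional magic $\N=2$: the entries lie in Coxeter's maximal order of the division octonions, and $\Gamma=E_{7(-25)}(\Z)$. As in \cite{GK}, this lattice is part of the definition of the model.
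\end{itemize}
Our results, and their places in the text, are the following.

(1) In Section \ref{sec:N8} every $\N=8$ charge is given a unique canonical form (Theorem \ref{thm:N8}). The known gcds do not separate the orbits, but one further invariant suffices. We also count the orbits of given entropy. Asymptotically, the projective orbits are about $34\%$ of the total.

(2) In Section \ref{sec:magic} we show that the same invariants, together with the real orbit, classify all non-BPS charges of the magic theory and all its BPS charges of rank 1 and 2 (Theorem \ref{thm:magic}).

(3) In Section \ref{sec:light} the light-like orbits of both theories are put in bijection with $D=5$ orbits carrying an extra residue class (Theorem \ref{thm:light}). The magic theory has exactly two projective light-like BPS orbits.

(4) In Section \ref{sec:vol} we compute the volumes of the moduli spaces of large charges modulo their discrete stabilizers (Theorem \ref{thm:vol}). For the large BPS charges of the magic theory this is an exact weighted count of the orbits. We do not give canonical forms in that case.

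Section \ref{sec:D5} collects the $D=5$ input, and the $p$-adic computations are in the appendices. The real, complex and quaternionic magic theories are not treated.

\section{Integral BH Charge Orbits in $D=5$}\label{sec:D5}

\subsection{Integral Cubic Jordan Algebras}

In either model $\J$ has rank 27. It carries an integral cubic norm $N$, a unimodular trace form $(X,Y)$ and a quadratic adjoint $X\mapsto X^\sharp$. We put $X\times Y=(X+Y)^\sharp-X^\sharp-Y^\sharp$ and denote the diagonal idempotents by $E_1,E_2,E_3$. For $A=\diag(a_1,a_2,a_3)$,
\begin{equation}
N(A)=a_1a_2a_3,\qquad A^\sharp=\diag(a_2a_3,\,a_1a_3,\,a_1a_2).
\end{equation}
The $D=5$ duality group $\Str_0(\J)$ consists of the lattice automorphisms preserving $N$. It also preserves $\gcd(A)$ and $\gcd(A^\sharp)$. Here the gcd of lattice vectors means the gcd of all their coordinates, and $\gcd(0)=0$. A vector with gcd 1 is \emph{primitive}. We use the same notions over the $p$-adic integers $\Z_p$, where a gcd is defined up to a unit.

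\subsection{$\N=8$}

The split lattice has a Smith normal form.

\begin{lemma}\label{lem:smith}
Let $\J$ be split and let $R=\Z$ or $\Z_p$. Every $A\in\J\otimes R$ is $\Str_0(\J\otimes R)$-equivalent to $\diag(a_1,a_2,a_3)$ with $a_1\mid a_2\mid a_3$. Here $a_1=\gcd(A)$ and $a_1a_2=\gcd(A^\sharp)$. The $a_i$ may be rescaled by any three units of $R$ with product 1.
\end{lemma}

For $R=\Z$ this is Krutelevich's theorem \cite{K1,K2}. Appendix \ref{app:red} gives a proof valid for both rings.

\subsection{$\N=2$ Exceptional Magic}\label{sec:D5magic}

Here there is no Smith form over $\Z$. We use two known facts instead \cite{Gross,EG}.
\begin{enumerate}
\item Coxeter's order is isomorphic to the split order over every $\Z_p$. The two models are therefore isomorphic over every $\Z_p$.
\item The positive definite $X\in\J$ with $N(X)=1$ form exactly two $\Str_0(\J)$-orbits.
\end{enumerate}

\section{Integral BH Charge Orbits in $D=4$}

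\subsection{The Integral Freudenthal Triple System}\label{sec:FTS}

We write $x=(\alpha,\beta,X,Y)\in\FTS$. In the conventions of \cite{Small}, the symplectic form and quartic norm are
\begin{align}
\{x,x'\}&=\alpha\beta'-\beta\alpha'+(X,Y')-(Y,X'),\\
\Delta(x)&=-\big[\alpha\beta-(X,Y)\big]^2-4\big[\alpha N(X)+\beta N(Y)-(X^\sharp,Y^\sharp)\big].\label{eq:Delta}
\end{align}
The entropy is $S=\pi\sqrt{|\Delta|}$. The cubic covariant $T(x)\in\FTS$ is defined by $\{T(x),x'\}=\frac12\,d\Delta_x(x')$.

The linear maps preserving both forms make up a simply connected algebraic group $G$ of type $E_7$ over $\Q$. We write $\Gamma=G(\Z)$ and $G(\Z_p)$ for the stabilizers of $\FTS$ and $\FTS\otimes\Z_p$. They contain the maps \cite{Brown,K2}
\begin{equation}
\begin{split}
\phi(C)x&=\big(\alpha+(Y,C)+(X,C^\sharp)+\beta N(C),\ \beta,\ X+\beta C,\ Y+X\times C+\beta C^\sharp\big),\\
\psi(C)x&=\big(\alpha,\ \beta+(X,C)+(Y,C^\sharp)+\alpha N(C),\ X+Y\times C+\alpha C^\sharp,\ Y+\alpha C\big),\\
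\tau(s)x&=\big(u^{-1}\alpha,\ u\beta,\ sX,\ {}^ts^{-1}Y\big),
\end{split}
\end{equation}
where $C$ is integral and $s$ is a lattice automorphism multiplying $N$ by a unit $u$.

Over $\C$ there is one orbit in each of the ranks 1, 2 and 3, on which $\Delta=0$, and one orbit of rank 4 for each $\Delta\neq0$. One has $T(x)\neq0$ exactly in ranks 3 and 4. The stabilizers in ranks 1 to 4 are the connected groups
\begin{equation}\label{eq:stab}
E_6\ltimes U_{27},\qquad \Spin(11)\ltimes U_{33},\qquad F_4\ltimes U_{26},\qquad E_6,
\end{equation}
where $U_i$ is unipotent of dimension $i$ and the simple factors are simply connected \cite{Haris,LS}.

We abbreviate
\begin{equation}
[A,j]:=(1,j,-A,0),\qquad \Delta([A,j])=4N(A)-j^2.
\end{equation}
This is the charge of a $D=5$ BH with charges $A$ and spin $j/2$ placed at the centre of Taub--NUT space \cite{GSY}.

\begin{lemma}\label{lem:red}
In the split model over $\Z$ or $\Z_p$, every primitive charge is equivalent to some $[A,j]$.
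\end{lemma}

Over $\Z$ this is Krutelevich's reduction lemma \cite{K2}. The $p$-adic version is deduced from it in Appendix \ref{app:red}. It remains to decide which pairs $(A,j)$ are equivalent.

\subsection{Discrete Invariants}

Put $k=\gcd(x)$. We define three more invariants for primitive $x$. For general $x\neq0$ they are evaluated on $x/k$.
\begin{enumerate}
\item $a(x)$ is the gcd of the values $P(x)$, where $P$ runs over the integer polynomials that vanish on the cone of rank 1 elements.
\item $e(x)=\frac12\gcd\big(x\wedge T(x)\big)$.
\item $\lambda(x)\in\Z/2e\Z$ is the unique residue class such that
\begin{equation}\label{eq:lambda}
T(x)+\lambda x\in 2e\,\FTS .
\end{equation}
\end{enumerate}
To see that $\lambda$ exists and is unique, extend $x$ to a basis of $\FTS$. The remaining 55 coordinates of $T(x)$ then have gcd $2e$.

All three quantities are $\Gamma$-invariant by construction. The definitions also make sense over $\Z_p$ and commute with the extension from $\Z$ to $\Z_p$.

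\begin{lemma}\label{lem:inv}
For $x=[A,j]$ in either model,
\begin{equation}\label{eq:inv}
a=\gcd(A,j),\qquad e=\gcd(A^\sharp,\,jA,\,j^2),\qquad \lambda\equiv j \pmod{2e}.
\end{equation}
\end{lemma}

\begin{proof}
Modulo $\gcd(A,j)$, the charge $x$ is congruent to the rank 1 element $(1,0,0,0)$. Hence $\gcd(A,j)$ divides every $P(x)$. The rank 1 cone is the closure of the set of multiples of $(1,N(C),C^\sharp,C)$, so $Y^\sharp-\alpha X$ and $\alpha^2\beta-N(Y)$ vanish on it. Their values at $x$ are $A$ and $j$. This gives the formula for $a$.

Differentiating \eqref{eq:Delta} at $x$ gives $T(x)=(-j,\ j^2-2N(A),\ -jA,\ 2A^\sharp)$, so that
\begin{equation}
T(x)+jx=2\,\big(0,\ j^2-N(A),\ -jA,\ A^\sharp\big).
\end{equation}
By Lemma \ref{lem:smith}, applied at each prime, $\gcd(A^\sharp)$ divides $N(A)$. The formulas for $e$ and $\lambda$ follow.
\end{proof}

The invariants $a$ and $2e$ are not new. By \eqref{eq:inv}, for primitive charges they are the two gcds used by Sen \cite{Sen}. The new ingredient is $\lambda$. A residue class also occurs among the $\N=4$ T-duality invariants of \cite{BS}.

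\subsection{$\N=8$}\label{sec:N8}

\begin{theorem}\label{thm:N8}
Every non-zero charge is $E_{7(7)}(\Z)$-equivalent to exactly one of the following, where $k,a,m$ are positive integers.
\begin{enumerate}
\item Rank 1: \quad $k\,[0,0]$.
\item Rank 2: \quad $k\,[\diag(a,0,0),\,0]$.
\item Ranks 3 and 4: \quad $k\,[\diag(a,\,am,\,amn),\ am\ell]$, \ with $\ell,n\in\Z$ and $0\le \ell<2a$.
\end{enumerate}
In the last case
\begin{equation}\label{eq:label}
e=a^2m,\qquad \lambda\equiv am\ell,\qquad \Delta=k^4a^2m^2\Delta_0,\qquad \Delta_0:=4an-\ell^2,
\end{equation}
and the rank is 3 exactly when $\Delta_0=0$. Two charges are equivalent if and only if they have the same $(k,a,e,\lambda,\Delta)$. Likewise, two primitive elements of $\FTS\otimes\Z_p$ are $G(\Z_p)$-equivalent if and only if they have the same $(a,e,\lambda,\Delta)$.
\end{theorem}

\begin{proof}
We use one move besides Lemma \ref{lem:smith}. It is a spectral flow, and it also appears in Krutelevich's reduction \cite{K2}. Let $A=\diag(a_1,a_2,a_3)$ and $Y=t\diag(a_2,a_1,0)$. Then
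\[
\phi(-tE_3)[A,j]=(1,\,j,\,-A-jtE_3,\,Y).
\]
Applying $\psi(-Y)$ removes the last entry. The net effect is to fix $a_1,a_2$ and send
\begin{equation}\label{eq:flow}
a_3\mapsto a_3+jt+a_1a_2t^2,\qquad j\mapsto j+2a_1a_2t .
\end{equation}

\emph{Existence.} We may take $k=1$. By Lemmas \ref{lem:red} and \ref{lem:smith} we may take $x=[\diag(a_1,a_2,a_3),j]$ with $a_1\mid a_2\mid a_3$. Then $a=\gcd(a_1,j)$. If $a=0$ we have the first form, so assume $a\neq0$.

Apply \eqref{eq:flow} with $t=1$. The new $a_3$ and the new $j$ are both congruent to the old $j$ modulo $a_1$. The diagonal entries therefore have gcd $a$, and $a$ still divides $j$. After restoring the Smith form we have
\[
a_1=a,\qquad a\mid a_2\mid a_3,\qquad a\mid j .
\]

Now put $b=\gcd(a_2,j)$, which is a multiple of $a$. If $b=0$ we have the second form. Otherwise apply \eqref{eq:flow} with $t=1$ again. The new $a_3$ and the new $j$ are both congruent to the old $j$ modulo $a_2$. Hence $\gcd(a_2,a_3)=b$ and $b\mid j$, and the Smith form is now $\diag(a,b,c)$ with $b\mid c$.

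Write $b=am$, $c=bn$ and $j=b\ell$. In these variables \eqref{eq:flow} reads
\begin{equation}\label{eq:jacobi}
n\mapsto n+\ell t+at^2,\qquad \ell\mapsto\ell+2at,
\end{equation}
so we can arrange $0\le\ell<2a$.

\emph{Uniqueness.} By Lemma \ref{lem:inv}, the first form has $a=e=0$. The second has $e=0$, and its invariant $a$ is the displayed entry. The third has invariant $a$ and satisfies \eqref{eq:label}. In that case $e$ determines $m$, then $\lambda$ determines $\ell$ modulo $2a$, and finally $\Delta$ determines $n$. The ranks follow because $a=0$ exactly in rank 1, while $T\neq0$ exactly for the third form.

\emph{Over $\Z_p$.} The same reduction applies. By Lemma \ref{lem:smith} we may give $a$ and $b$ any prescribed unit parts. By \eqref{eq:jacobi} we may move $\ell$ to any point of its class modulo $2a$. Then $\Delta$ determines $n$. So two elements with the same invariants can be brought to the same form.
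\end{proof}

We call $(k,a,e,\lambda,\Delta)$ the \emph{label} of a charge. The projective charges of \cite{K2} are those with $k=a=m=1$. Sen's index formula \cite{Sen} applies to the 1/8-BPS charges with $k=a=1$. The classification is summarized in Table \ref{tab:N8}.

\begin{table}[ht]
\centering
\caption{The $E_{7(7)}(\Z)$-orbits inside each class of real orbits of $D=4$, $\N=8$ supergravity. Here $k,a,m\ge1$ and $0\le\ell<2a$.}\label{tab:N8}
\medskip
\begin{tabular}{llll}
\toprule
Rank & BH & Susy & Integral orbits\\
\midrule
1 & doubly critical & 1/2 & $k$\\
2 & critical & 1/4 & $(k,a)$\\
3 & light-like & 1/8 & $(k,a,m,\ell,n)$ with $4an=\ell^2$\\
4 & large & 1/8 & $(k,a,m,\ell,n)$ with $4an>\ell^2$\\
4 & large & 0 & $(k,a,m,\ell,n)$ with $4an<\ell^2$\\
\bottomrule
\end{tabular}
\end{table}

The invariant $\lambda$ cannot be dropped. The BPS charges $[\diag(2,2,2),\pm2]$ have $\Delta=28$, $a=2$, $e=4$ and $\lambda\equiv\pm2\pmod 8$, so they are inequivalent. They are exchanged by $(\alpha,\beta,X,Y)\mapsto(\alpha,-\beta,X,-Y)$, which preserves $\FTS$ and $\Delta$ and reverses the symplectic form. All the gcd invariants of \cite{K2,Sen,BDDR,Obs} therefore agree on them.

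Moreover, $\lambda$ records more than a sign. The D6--D0 charges $(1,6,0,0)$ and $(2,3,0,0)$ both have $a=6$, $m=1$ and $\Delta_0=-1$, but they have $\ell=1$ and $\ell=7$ modulo 12, respectively.

The proof has two further consequences. First, it connects any two equivalent charges of the form $[A,j]$ using only $\Str_0(\J)$ and \eqref{eq:flow}. Hence a function of $(A,j)$ extends to a U-duality invariant function of primitive $D=4$ charges if and only if it is invariant under $D=5$ U-duality and spectral flow. Second, Lemmas \ref{lem:smith} and \ref{lem:red} also hold for the split quaternions and split complex numbers \cite{K2}. The same list therefore classifies the $\mathbf{32}$ of $\Spin(6,6;\Z)$ and the $\mathbf{20}$ of $\SL(6,\Z)$. For $\Delta\neq0$, the latter has another description in terms of modules over quadratic rings \cite{Bhargava}.

\begin{corollary}
The number of $E_{7(7)}(\Z)$-orbits with quartic norm $\Delta\neq0$ is
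\begin{equation}
h(\Delta)=\sum_{k^4a^2m^2\mid\Delta}\#\Big\{\ell \bmod 2a\ :\ \ell^2\equiv-\frac{\Delta}{k^4a^2m^2}\pmod{4a}\Big\}.
\end{equation}
For either sign, as $M\to\infty$,
\begin{equation}
\sum_{0<\pm\Delta\le M}h(\Delta)\ \sim\ \tfrac12\,\zeta(2)^2\zeta(4)\,M .
\end{equation}
\end{corollary}

\begin{proof}
The first formula restates Theorem \ref{thm:N8}. Fix $(k,a,m)$ and put $M'=M/k^4a^2m^2$. Each of the $2a$ values of $\ell$ allows $M'/4a+O(1)$ values of $n$, giving $M'/2+O(a)$ orbits.

To sum over $(k,a,m)$ we need a uniform bound. The congruence $\ell^2\equiv c\pmod{4a}$ has $O\big(a^{\epsilon}\gcd(c,4a)\big)$ solutions. Also, $\sum_{0<c\le M'}\gcd(c,4a)$ is at most $M'$ times the number of divisors of $4a$. So the contribution of $(k,a,m)$ is $O(a^{2\epsilon}M')$. After division by $M$, dominated convergence gives the limit $\frac12\sum k^{-4}a^{-2}m^{-2}$.
\end{proof}

Restricting the last sum shows that the projective orbits form a fraction $3240/\pi^8\approx0.34$ of all large orbits. Those with $k=a=1$ form a fraction $540/\pi^6\approx0.56$.

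\subsection{$\N=2$ Exceptional Magic}\label{sec:magic}

The real orbits fall into the eight classes of Table \ref{tab:magic}, whose names and stabilizers we take from \cite{Small}. Up to a positive factor, they are represented by $[A,0]$ with $A$ diagonal as shown.

Let $x^+$ be a canonical form from Theorem \ref{thm:N8}, now read as an element of the magic lattice. Let $x^-$ be obtained from it by changing the signs of the first two diagonal entries. By Lemma \ref{lem:inv}, $x^+$ and $x^-$ have the same label.

\begin{table}[ht]
\centering
\caption{The real orbits of the exceptional magic theory \cite{Small}, their integral representatives, and the number of $E_{7(-25)}(\Z)$-orbits with a given label.}\label{tab:magic}
\medskip
\begin{tabular}{llllll}
\toprule
Class & Susy & $A$ & Simple part of stabilizer & Contains & Orbits per label\\
\midrule
1  & 1/2 & $(0,0,0)$    & $E_{6(-26)}$  & $x^+$   & 1\\
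2a & 0   & $(-1,0,0)$   & $\Spin(2,9)$  & $x^-$   & 1\\
2b & 1/2 & $(1,0,0)$    & $\Spin(1,10)$ & $x^+$   & 1\\
3a & 0   & $(-1,-1,0)$  & $F_{4(-20)}$  & $x^-$   & 1\\
3b & 1/2 & $(1,1,0)$    & $F_{4(-52)}$  & $x^+$   & see Theorem \ref{thm:light}\\
4a & 1/2 & $(1,1,1)$    & $E_{6(-78)}$  & $x^+$   & see Theorem \ref{thm:vol}\\
4b & 0   & $(-1,-1,1)$  & $E_{6(-14)}$  & $x^-$   & 1\\
4c & 0   & $(-1,-1,-1)$ & $E_{6(-26)}$  & $x^\pm$ & 1\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:magic}
The labels occurring in the magic theory are exactly those of the $\N=8$ theory. Each occurs in every real orbit with the same rank and $\Delta$, and the charges carrying it there form finitely many $\Gamma$-orbits. Outside the classes 3b and 4a they form a single orbit, namely that of $x^+$ or $x^-$ as shown in Table \ref{tab:magic}.
\end{theorem}

The proof is the standard passage from local to global orbits, with Theorem \ref{thm:N8} as the local input. Write $\A_f$ for the finite adeles and $\widehat\Z=\prod_p\Z_p$. Let $H$ be an algebraic group over $\Q$ which is a semidirect product of a unipotent group and a simply connected, absolutely almost simple group $H_0$. We use the following facts \cite[Chs.~5--7]{PR}.
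\begin{itemize}
\item \emph{Hasse principle.} A principal homogeneous space of $H$ with points over $\R$ and every $\Q_p$ has a rational point.
\item \emph{Finiteness.} For compact open $K\subset H(\A_f)$, the set $H(\Q)\backslash H(\A_f)/K$ is finite.
\item \emph{Strong approximation.} This set is a single point if $H_0(\R)$ is non-compact.
\end{itemize}

\begin{proof}
For primitive charges with $e\neq0$, the labels of Theorem \ref{thm:N8} are characterized by the conditions
\[
m:=e/a^2\in\Z,\qquad am\mid\lambda,\qquad 4a^3m^2\mid\Delta+\lambda^2 .
\]
For $e=0$ the conditions are $\lambda=\Delta=0$. All of these can be tested one prime at a time. Since the two models agree over $\Z_p$, they hold for every primitive magic charge.

Conversely, $x^\pm$ realize each such label. In ranks 1 and 2 their real orbits can be read off directly. In ranks 3 and 4, the flow \eqref{eq:flow} with the real parameter $t=-\ell/2a$ takes $x^\pm$ to
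\[
k\,[\diag(\pm a,\,\pm am,\,m\Delta_0/4),\,0].
\]
There is only one real orbit for each $\Delta<0$. In the other cases, positive rescalings of the entries give the representatives of Table \ref{tab:magic}.

Now fix $x$, with stabilizer $H\subset G$. Define its \emph{genus} to be the set of charges with the same label and real orbit. By Theorem \ref{thm:N8}, these are the $y\in\FTS$ that are equivalent to $x$ under $G(\R)$ and under every $G(\Z_p)$. By \eqref{eq:stab} the Hasse principle applies to $H$, so $y$ is also $G(\Q)$-equivalent to $x$. Write
\[
y=\gamma^{-1}x=\kappa^{-1}x,\qquad \gamma\in G(\Q),\quad \kappa\in G(\widehat\Z).
\]
Then $\gamma\kappa^{-1}$ lies in $H(\A_f)$, and its double coset depends only on $\Gamma y$. This defines a map
\begin{equation}\label{eq:genus}
\Gamma\backslash\mathrm{genus}(x)\ \longrightarrow\ H(\Q)\backslash H(\A_f)/H(\widehat\Z).
\end{equation}
It is injective because $G(\Q)\cap G(\widehat\Z)=\Gamma$. It is surjective because strong approximation for $G$ writes any element of $H(\A_f)$ as $\gamma\kappa^{-1}$, and then $\gamma^{-1}x=\kappa^{-1}x$ is a lattice point in the genus.

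The right-hand side of \eqref{eq:genus} is finite. It is a single point when $H_0(\R)$ is non-compact, which by Table \ref{tab:magic} is the case outside 3b and 4a.
\end{proof}

The bijection \eqref{eq:genus} holds in the $\N=8$ theory as well, by the same argument. There each genus is a single orbit.

\subsection{Light-like Orbits}\label{sec:light}

The rank 3 orbits have a second description, which includes the class 3b.

\begin{theorem}\label{thm:light}
In either theory, every charge of rank 3 is $\Gamma$-equivalent to some $(0,\beta,X,0)$ with $N(X)>0$. The $\Str_0(\J)$-orbit of $X$ and the class of $\beta$ modulo $\gcd(X)$ form a complete set of invariants. In the magic theory the charge is BPS if and only if $X$ is positive definite, and the BPS charges with $k=a=m=1$ form exactly two orbits.
\end{theorem}

\begin{proof}
Let $v=(0,1,0,0)$. From \eqref{eq:Delta} we find $\Delta(0,\beta,X,0)=0$ and $T(0,\beta,X,0)=2N(X)v$. These elements thus have rank 3 when $N(X)\neq0$.

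Since $G(\C)$ is transitive in rank 3, the covariant $T(x)$ has rank 1 for every $x$ of rank 3. For the same reason, the $x$ of rank 3 with $T(x)\in\C v$ form one orbit of the stabilizer of $\C v$. This parabolic subgroup consists of the maps $\psi(C)\tau(s)$, and it preserves the subspace $\alpha=0$, $Y=0$. So all such $x$ lie in that subspace.

By the rank 1 cases of Theorems \ref{thm:N8} and \ref{thm:magic}, some element of $\Gamma$ moves $T(x)$ to a positive multiple of $v$. This gives the stated form.

An element of $\Gamma$ relating two such forms fixes $v$. It therefore equals $\psi(C)\tau(s)$ with $s$ preserving $N$. It sends $(1,0,0,0)$ to $(1,N(C),C^\sharp,C)$, so $C\in\J$ and hence $s\in\Str_0(\J)$. Its action is
\[
(\beta,X)\mapsto\big(\beta+(sX,C),\ sX\big).
\]
As the trace form is unimodular, this proves the claim about invariants.

The same formula over $\R$ shows that the simple part of the stabilizer of $x$ is the stabilizer of $X$. In $E_{6(-26)}$ this group is compact exactly when $X$ is definite, which for $N(X)>0$ means positive definite. Finally, $k^4e=\frac12\gcd(x\wedge T(x))=N(X)\gcd(X)$. Thus $k=a=m=1$ is equivalent to $N(X)=1$, and the two orbits are those recalled in Section \ref{sec:D5magic}.
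\end{proof}

\subsection{Moduli Spaces and the Number of Large BPS Orbits}\label{sec:vol}

Let $y$ be a large charge with stabilizer $H_y$. The classical moduli space of \cite{Small} is $H_y(\R)/K_y$, where $K_y$ is a maximal compact subgroup. For quantized charges it is divided further by $\Gamma_y=\Gamma\cap H_y(\R)$.

An invariant form of top degree on $H_y(\C)$ defines a Haar measure on each real form. We normalize it so that the compact form of $E_6$ has volume 1, and set
\begin{equation}
\mathcal V(x)=\sum_{y\,\in\,\Gamma\backslash\mathrm{genus}(x)}\vol\big(\Gamma_y\backslash H_y(\R)\big).
\end{equation}
The sum has a single term except in the magic class 4a, where it equals $\sum_y1/|\Gamma_y|$.

\begin{theorem}\label{thm:vol}
Let $x$ be a large charge of either theory, with parameters $(k,a,m,\ell,n)$. Put $g=\gcd(a,\ell,n)$, and let $\chi=\big(\frac{-\Delta_0}{\cdot}\big)$ be the Kronecker symbol, which need not be a primitive character. Then
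\begin{equation}\label{eq:vol}
\mathcal V(x)=\frac{691}{2^{15}\,3^6\,5^2\,7^2\,13}\cdot\frac{4!\,8!}{(2\pi)^{14}}\;|\Delta_0|^{13}\,m^{17}\,L(5,\chi)\,L(9,\chi)\prod_{p\mid mg}w_p,
\end{equation}
where
\begin{equation}\label{eq:w}
w_p=(1+p^{-4}+p^{-8})\times
\begin{cases}
1, & p\mid g,\ p\nmid m,\\
1-\chi(p)p^{-9}, & p\nmid g,\ p\mid m,\\
1+p^{-4}, & p\mid g,\ p\mid m.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
We follow the Tamagawa--Weil approach to Siegel's mass formula. Rescaling $x$ does not change its stabilizer $H$, so we may take $k=1$.

Let $\omega_G$ be the invariant top form on $G$ for which the lattice $\mathrm{Lie}(G)\cap\mathrm{End}(\FTS)$ has unit covolume. Let $\omega_\Delta=d^{56}y/d(\Delta/2)$ be the invariant form on the level set of $\Delta$ through $x$. Put $\omega_H=\omega_G/\omega_\Delta$. If $\delta_p$ is the $\omega_\Delta$-volume of $G(\Z_p)x$, then $\vol H(\Z_p)=\vol G(\Z_p)/\delta_p$.

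The group $H$ is simply connected, so its Tamagawa number is 1 \cite{Kottwitz}. Decomposing $H(\Q)\backslash H(\A)$ according to \eqref{eq:genus} gives
\begin{equation}\label{eq:tam}
\mathcal V(x)=\frac{1}{\nu(x)}\prod_p\frac{\delta_p}{\vol G(\Z_p)},
\end{equation}
where $\nu(x)$ is the $\omega_H$-volume of the compact form of $H$. The group $G(\C)$ is transitive on each level set, and $y\mapsto ty$ multiplies $\omega_\Delta$ by $t^{52}$ and $\Delta$ by $t^4$. Hence $\nu(x)=\nu_0|\Delta|^{-13}$ for a constant $\nu_0$.

The two models are isomorphic over every $\Z_p$. They therefore have the same $\vol G(\Z_p)$, and their Killing forms have the same discriminant up to sign on the lattices just used. A complex isomorphism between the models preserves the Killing form and the symplectic volume $d^{56}y$. It thus matches $\omega_G$ and $\omega_\Delta$ up to phases, so $\nu_0$ is also the same in both.

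In Appendix \ref{app:dens} we show that, for every prime,
\begin{equation}\label{eq:dens}
\delta_p=|a|_p^{26}\,|m|_p^{9}\;\frac{(1-p^{-10})(1-p^{-14})(1-p^{-18})}{(1-\chi(p)p^{-5})(1-\chi(p)p^{-9})}\;w_p,
\end{equation}
where $w_p=1$ for $p\nmid mg$. Since $|\Delta|^{13}a^{-26}m^{-9}=|\Delta_0|^{13}m^{17}$, this proves \eqref{eq:vol} up to a constant common to both theories.

To fix the constant, take $x=(1,1,0,0)$ in the $\N=8$ theory. Here $a=m=1$, $\Delta_0=-1$ and $\chi=1$, and $\Gamma_x$ is the Chevalley group $E_{6(6)}(\Z)$. Langlands' formula for its covolume \cite{Langlands}, divided by Macdonald's formula for the volume of the compact form \cite{Macdonald}, gives
\begin{equation}
\mathcal V(x)=\prod_{i\in\{2,5,6,8,9,12\}}\frac{(i-1)!\,\zeta(i)}{(2\pi)^i}.
\end{equation}
The factor for even $i$ is $\frac12|\zeta(1-i)|$. These four factors multiply to $691/(2^{15}\,3^6\,5^2\,7^2\,13)$, and the other two give the rest of \eqref{eq:vol}.
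\end{proof}

There are two simple checks. First, the charges $(1,j,0,0)$ with $j\geq1$ all have stabilizer $E_{6(6)}(\Z)$. They have $a=j$, $m=g=1$ and $\Delta_0=-1$, so \eqref{eq:vol} is indeed independent of $j$. Second, if $-\Delta<0$ is a fundamental discriminant, the functional equation turns \eqref{eq:vol} into the rational number
\begin{equation}
2^{-6}\,\big|\zeta(-1)\,\zeta(-5)\,\zeta(-7)\,\zeta(-11)\,L(-4,\chi)\,L(-8,\chi)\big|.
\end{equation}
This has the form of Gross's mass formula \cite{Motive} for an outer form of $E_6$.

\begin{corollary}
There are constants $c_1,c_2>0$ such that, for every positive $\Delta\equiv0,3\pmod 4$, the number of $E_{7(-25)}(\Z)$-orbits of BPS charges with quartic norm $\Delta$ lies between $c_1\Delta^{13}$ and $c_2\Delta^{13}$.
\end{corollary}

\begin{proof}
In the class 4a, each $\Gamma_y$ is a finite subgroup of $\mathrm{GL}(56,\Z)$, so its order is bounded by Minkowski's theorem. The $L$-values and $\prod w_p$ in \eqref{eq:vol} lie between positive absolute constants. The number of orbits in a genus is therefore comparable to
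\[
\Delta_0^{13}m^{17}=\Delta^{13}\,k^{-52}a^{-26}m^{-9}.
\]
The label with $k=a=m=1$ exists for every such $\Delta$, which gives the lower bound. There are at most $2a$ labels for each $(k,a,m)$, and summing over them gives the upper bound.
\end{proof}

The number of inequivalent BPS charges of entropy $S$ in the magic theory thus grows as $S^{26}$. This is an $E_6$ counterpart of the class numbers that Moore found for $K3\times T^2$ \cite{Moore}. In contrast, by Theorem \ref{thm:magic} the non-BPS charges with a given $\Delta\neq0$ form exactly $h(\Delta)$ orbits, and this number is bounded on average.

\appendix

\section{Reduction over $\Z_p$}\label{app:red}

\paragraph{Proof of Lemma \ref{lem:smith}.}
The argument is a Euclidean algorithm, as in \cite{K1}. The size of a non-zero element of $R$ means its absolute value for $\Z$ and its valuation for $\Z_p$.

Permutations of the three indices preserve $N$. So does the elementary move which adds $c$ times one row of $A$ to another and then performs the conjugate column operation, where $c$ is an integral split-octonion. The integral split-octonions have a basis of elements of norm zero, which is self-dual up to order and signs. It contains idempotents $\varepsilon,\bar\varepsilon$ with $\varepsilon+\bar\varepsilon=1$. Taking $c$ to be a multiple of a basis element, we can add to $A_{ii}$ any multiple of any coordinate of an off-diagonal entry in row $i$.

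Let $A\neq0$. Among all non-zero diagonal entries of all matrices in its orbit, choose one of least size and place it at $A_{11}$. Elementary moves reduce $A_{12}$ and $A_{13}$ modulo $A_{11}$, and a non-zero remainder would produce a smaller non-zero diagonal entry. So $A_{11}$ divides the first row of every matrix in the orbit that has this corner entry. Clear $A_{12}$ and $A_{13}$. Adding $\varepsilon$ or $\bar\varepsilon$ times another row to the first now leaves $A_{11}$ unchanged, so $A_{11}$ divides all of $A$. Repeating the argument in the lower $2\times2$ block gives the diagonal form.

The Hermitian matrices over $R\varepsilon+R\bar\varepsilon$ form a copy of the ordinary $3\times3$ matrices over $R$. The moves with $c\in R\varepsilon$ act on these as row operations and generate $\SL(3,R)$. This gives the rescalings by units. \qed

\paragraph{Proof of Lemma \ref{lem:red} over $\Z_p$.}
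For a unit $u$, let $s_u$ multiply $A_{11}$ by $u^{-1}$ and the lower $2\times2$ block by $u$, fixing the other entries. It multiplies $N$ by $u$. Every $y\in\FTS\otimes\Z_p$ whose coordinate $\alpha$ is a unit can be written uniquely as
\begin{equation}\label{eq:chart}
y=\psi(C)\,\tau(s_u)\,[A,j],\qquad u=\alpha^{-1},\quad C=\alpha^{-1}Y .
\end{equation}
The change of variables from $y$ to $(u,C,A,j)$ is triangular, with unit Jacobian.

A primitive $x\in\FTS\otimes\Z_p$ is congruent modulo $p$ to a primitive element of $\FTS$. By the lemma over $\Z$, some element of $\Gamma$ therefore makes $\alpha\equiv1\pmod p$, and then \eqref{eq:chart} applies. \qed

\section{Local Densities}\label{app:dens}

We prove \eqref{eq:dens}, including the case $p=2$. Write $z_i=1-p^{-i}$, $z=z_{10}z_{14}z_{18}$, $\chi=\chi(p)$ and $|\cdot|=|\cdot|_p$. Note that $z_{12}/z_4=1+p^{-4}+p^{-8}$.

\subsection{Finite Fields}

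In $\J\otimes\F_p$, the numbers of elements of rank 1, of rank 2, and of any fixed non-zero norm are respectively \cite{Wilson}
\begin{equation}\label{eq:Jcount}
p^{17}\,\frac{z_9z_{12}}{z_4},\qquad p^{26}\,\frac{z_5z_9z_{12}}{z_4},\qquad p^{26}\,z_5z_9 .
\end{equation}

The stabilizers of non-zero vectors of $\FTS\otimes\F_p$ are the finite versions of \eqref{eq:stab} \cite{LS}. In rank 4 the stabilizer is $E_6(p)$ for $\chi=1$ and ${}^2E_6(p)$ for $\chi=-1$, extended by a group of order 2 when $p=2$. Let $\Omega$ be the orbit of $x$ modulo $p$. The canonical form shows which orbit this is, and the group orders give
\begin{equation}\label{eq:Fcount}
\#\Omega=
\begin{cases}
p^{28}\,z/(z_5z_9), & p\mid a,\\
p^{45}\,z\,z_{12}/(z_4z_{10}), & p\nmid a,\ p\mid m,\\
p^{55}\,z/\big[(1-\chi p^{-5})(1-\chi p^{-9})\big], & p\nmid am.
\end{cases}
\end{equation}
The last line includes rank 3, where $\chi=0$. It must be halved if $p=2$ and $\ell$ is odd.

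\subsection{Reduction to a Hypersurface}

Let $\Sigma$ be the set of $(A,j)$ with $[A,j]\in G(\Z_p)x$. Let $\rho$ be its volume for the form $dA\,dj/d(\Delta/2)$, and let $r$ be the number of residue classes modulo $p$ that it meets.

By \eqref{eq:chart}, the part of $G(\Z_p)x$ on which $\alpha$ is a unit has volume $z_1\rho$. Its image in $\Omega$ has $(p-1)p^{27}r$ points. By invariance, each fibre of $G(\Z_p)x\to\Omega$ has volume $\delta_p/\#\Omega$. Therefore
\begin{equation}\label{eq:ratio}
\delta_p=\frac{\#\Omega}{p^{28}\,r}\;\rho .
\end{equation}

Put $f(t)=n+\ell t+at^2$, so that $f'(t)^2+\Delta_0=4af(t)$. By Theorem \ref{thm:N8} and Lemma \ref{lem:inv}, the points of $\Sigma$ are $A=aB$, $j=amf'(t)$, where $B$ and $t$ are integral and
\begin{equation}\label{eq:hyp}
N(B)=m^2f(t),\qquad \gcd\big(B,\,mf'(t)\big)=1,\qquad \gcd\big(B^\sharp,\,mf'(t)\big)=m .
\end{equation}
In these variables $\Delta([A,j])-\Delta(x)=4a^3\big(N(B)-m^2f(t)\big)$. Hence $\rho$ is the volume of \eqref{eq:hyp} for the measure
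\begin{equation}
\frac{|a|^{27}\,|2a^2m|}{|2a^3|}\;\frac{dB\,dt}{d(N-m^2f)}=|a|^{26}\,|m|\;\frac{dB\,dt}{d(N-m^2f)} .
\end{equation}

\paragraph{Case $p\nmid m$.}
The gradient of $N$ is $B^\sharp$, so the gcd conditions say that $(B,t)$ reduces to a smooth point of $N(B)=m^2f(t)$. If there are $\sigma$ such points over $\F_p$, Hensel's lemma gives $\rho=|a|^{26}p^{-27}\sigma$.

Suppose $p\nmid a$. For odd $p$, the value of $j$ determines $t$ modulo $p$. For $p=2$ and $\ell$ even, $N(B)$ determines $t$ modulo 2. In both cases $r=\sigma$. For $p=2$ and $\ell$ odd, $f$ is constant modulo 2 and $r=\sigma/2$, which cancels the halving of $\#\Omega$. In every case \eqref{eq:ratio} gives \eqref{eq:dens} with $w_p=1$.

Suppose $p\mid a$. Then $r=1$ and $f\equiv n+\ell t\pmod p$. By \eqref{eq:Jcount},
\[
p^{-27}\sigma=
\begin{cases}
1, & p\nmid\ell \quad(\chi=1),\\
z_5z_9, & p\mid\ell,\ p\nmid n\quad(\chi=0),\\
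z_5z_9z_{12}/z_4, & p\mid g\quad(\chi=0).
\end{cases}
\]
Multiplying by $|a|^{26}z/(z_5z_9)$ gives \eqref{eq:dens}.

\paragraph{Case $p\mid m$.}
Now $B$ has rank 1 modulo $p$. By Lemma \ref{lem:smith} all such residue classes contribute equally, so take $B\equiv E_1$. The 17 coordinates of the first row range over a set of volume $p^{-17}$.

Clearing that row by elementary moves translates the lower $2\times2$ block, which does not change the measure. By \eqref{eq:hyp} the resulting block is $mV$, with $V\in\Z_p^{10}$ and
\begin{equation}\label{eq:quadric}
B_{11}\,q(V)=f(t),\qquad \gcd\big(V,f'(t)\big)=1 .
\end{equation}
Here $q$ is the $2\times2$ determinant, a split quadratic form in ten variables. The substitution contributes $|m|^{10}/|m|^{2}$ to the measure. The second condition in \eqref{eq:quadric} is again smoothness modulo $p$. Using \eqref{eq:Jcount},
\begin{equation}
\rho=|a|^{26}\,|m|^9\;\frac{z_9z_{12}}{z_4}\;I,
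\end{equation}
where $p^{10}I$ is the number of smooth $\F_p$-points of the quadric \eqref{eq:quadric}.

Over $\F_p$, the form $q$ takes each non-zero value $p^9z_5$ times and the value zero $p^9z_5+p^5$ times. Let $r_1$ count the $t\in\F_p$ with $f(t)=0\neq f'(t)$, and let $r_2$ count those with $f(t)=f'(t)=0$. For the latter, $V=0$ is excluded. Thus
\[
I=z_5+r_1\,p^{-5}+r_2\,p^{-5}z_5 .
\]
There are three possibilities:
\[
\begin{array}{llll}
\toprule
 & (r_1,r_2) & I & \#\Omega/(p^{28}r)\\
\midrule
p\nmid a & (2,0),\ (0,0),\ (0,1)\ \text{for}\ \chi=1,-1,0\quad & z_{10}/(1-\chi p^{-5})\quad & z/(z_9z_{10})\\
p\mid a,\ p\nmid g\quad & (1,0),\ (0,0)\ \text{for}\ \chi=1,0 & z_5/(1-\chi p^{-5}) & z/(z_5z_9)\\
p\mid g & (0,p),\ \text{with}\ \chi=0 & z_5(1+p^{-4}) & z/(z_5z_9)\\
\bottomrule
\end{array}
\]
In the first row $r$ is the number of rank 1 elements in \eqref{eq:Jcount}, and in the other two $r=1$. Substituting in \eqref{eq:ratio}, we find
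\[
\delta_p=|a|^{26}\,|m|^9\,z\,\frac{z_{12}}{z_4}\times
\begin{cases}
(1-\chi p^{-5})^{-1}, & p\nmid g,\\
1+p^{-4}, & p\mid g.
\end{cases}
\]
This is \eqref{eq:dens}, with $w_p$ as in \eqref{eq:w}. \qed

\begin{thebibliography}{99}
\bibitem{FG} S. Ferrara and M. G\"unaydin, \emph{Orbits of exceptional groups, duality and BPS states in string theory}, Int. J. Mod. Phys. A 13 (1998) 2075.
\bibitem{BFGM} S. Bellucci, S. Ferrara, M. G\"unaydin and A. Marrani, \emph{Charge orbits of symmetric special geometries and attractors}, arXiv:hep-th/0606209.
\bibitem{Shukuzawa} O. Shukuzawa, \emph{Explicit classifications of orbits in Jordan algebra and Freudenthal vector space over the exceptional Lie groups}, Commun. Algebra 34 (2006) 197.
\bibitem{Small} L. Borsten, M. J. Duff, S. Ferrara, A. Marrani and W. Rubens, \emph{Small orbits}, Phys. Rev. D 85 (2012) 086002.
\bibitem{HT} C. M. Hull and P. K. Townsend, \emph{Unity of superstring dualities}, Nucl. Phys. B 438 (1995) 109.
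\bibitem{Bhargava} M. Bhargava, \emph{Higher composition laws I}, Ann. Math. 159 (2004) 217.
\bibitem{BDM} L. Borsten, M. J. Duff and A. Marrani, \emph{Black holes and higher composition laws}, arXiv:2006.03574.
\bibitem{BS} S. Banerjee and A. Sen, \emph{Duality orbits, dyon spectrum and gauge theory limit of heterotic string theory on $T^6$}, arXiv:0712.0043; \emph{S-duality action on discrete T-duality invariants}, arXiv:0801.0149.
\bibitem{K2} S. Krutelevich, \emph{Jordan algebras, exceptional groups, and Bhargava composition}, J. Algebra 314 (2007) 924, arXiv:math/0411104.
\bibitem{Sen} A. Sen, \emph{U-duality invariant dyon spectrum in type II on $T^6$}, arXiv:0804.0651.
\bibitem{BDDR} L. Borsten, D. Dahanayake, M. J. Duff and W. Rubens, \emph{Black holes admitting a Freudenthal dual}, Phys. Rev. D 80 (2009) 026003.
\bibitem{BFK} M. Bianchi, S. Ferrara and R. Kallosh, \emph{Observations on arithmetic invariants and U-duality orbits in $\N=8$ supergravity}, arXiv:0912.0057.
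\bibitem{Obs} L. Borsten, D. Dahanayake, M. J. Duff, S. Ferrara, A. Marrani and W. Rubens, \emph{Observations on integral and continuous U-duality orbits in $\N=8$ supergravity}, arXiv:1002.4223.
\bibitem{GK} M. G\"unaydin and A. Kidambi, \emph{Octonionic magical supergravity, Niemeier lattices, and exceptional and Hilbert modular forms}, arXiv:2209.05004.
\bibitem{EG} N. D. Elkies and B. H. Gross, \emph{The exceptional cone and the Leech lattice}, Int. Math. Res. Not. (1996), no.~14, 665.
\bibitem{KKY} H. Katsurada, H. H. Kim and T. Yamauchi, \emph{Period of the Ikeda type lift for $E_{7,3}$}, arXiv:2011.00284.
\bibitem{K1} S. Krutelevich, \emph{On a canonical form of a $3\times3$ Hermitian matrix over the ring of integral split octonions}, J. Algebra 253 (2002) 276.
\bibitem{Gross} B. H. Gross, \emph{Groups over $\Z$}, Invent. Math. 124 (1996) 263.
\bibitem{Brown} R. B. Brown, \emph{Groups of type $E_7$}, J. Reine Angew. Math. 236 (1969) 79.
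\bibitem{Haris} S. J. Haris, \emph{Some irreducible representations of exceptional algebraic groups}, Amer. J. Math. 93 (1971) 75.
\bibitem{LS} M. W. Liebeck and J. Saxl, \emph{On the orders of maximal subgroups of the finite exceptional groups of Lie type}, Proc. London Math. Soc. 55 (1987) 299.
\bibitem{GSY} D. Gaiotto, A. Strominger and X. Yin, \emph{New connections between 4D and 5D black holes}, arXiv:hep-th/0503217.
\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press (1994).
\bibitem{Kottwitz} R. E. Kottwitz, \emph{Tamagawa numbers}, Ann. Math. 127 (1988) 629.
\bibitem{Langlands} R. P. Langlands, \emph{The volume of the fundamental domain for some arithmetical subgroups of Chevalley groups}, Proc. Sympos. Pure Math. 9 (1966) 143.
\bibitem{Macdonald} I. G. Macdonald, \emph{The volume of a compact Lie group}, Invent. Math. 56 (1980) 93.
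\bibitem{Motive} B. H. Gross, \emph{On the motive of a reductive group}, Invent. Math. 130 (1997) 287.
\bibitem{Wilson} R. A. Wilson, \emph{The Finite Simple Groups}, Springer (2009), Ch.~4.
\end{thebibliography}

\end{document}
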